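# A short proof, and a correction, of the characterisation of strong normalisation in the resource control cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghilezan, Ivetić, Lescanne and Likavec state that, in each of the eight calculi of their resource control cube, a term is strongly normalising if and only if it has an intersection type. We give one short, self-contained argument for the whole cube. Its core is a cost, defined on untyped expressions, which every logical step decreases and which is finite on typeable expressions. This proves that typeability implies strong normalisation in all eight calculi, and proves the converse in six. In the other two we show that the converse is false as stated. We prove it there after allowing two rules to act through contractions, and show that neither change can be omitted.

## 1. Results and previous work

The cube [1] consists of natural deduction calculi $\lambda_{\mathcal R}$ and sequent calculi $\lambda^{\mathsf{Gtz}}_{\mathcal R}$. The set $\mathcal R\subseteq\{\mathsf c,\mathsf w\}$ says whether contraction and weakening are explicit. The main theorem of [1] asserts that strong normalisation (SN) and typeability coincide in each calculus. All definitions are recalled in §2.

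Write $\to$ for the reduction of [1]. Let $\rightsquigarrow$ be obtained by generalising the sequent rules $\beta$ and $\pi$ to

$$
(\beta^{\mathsf c})\quad(\lambda x.t)\,C[u::k]\rightsquigarrow C[u(\hat x.tk)],
\qquad
(\pi^{\mathsf c})\quad C[tk]\,k'\rightsquigarrow C[t(k@k')],
$$

where $C$ is a possibly empty string of contractions. Then ${\to}\subseteq{\rightsquigarrow}$. **The two relations are equal in six calculi:** the four $\lambda_{\mathcal R}$, and $\lambda^{\mathsf{Gtz}}_\emptyset$ and $\lambda^{\mathsf{Gtz}}_{\mathsf w}$.

Let $e^\circ$ be $e$ with its resource operators erased (§3). In §4 we define $\operatorname{cost}(e^\circ)\in\mathbb N\cup\{\infty\}$.

**Theorem A.** For every expression $e$ of any of the eight calculi, the following are equivalent.

1. $e$ is typeable in the system of [1].
2. $\operatorname{cost}(e^\circ)<\infty$.
3. $e^\circ$ is SN.
4. $e$ is SN for $\rightsquigarrow$.

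In particular, for the original reduction $\to$, typeability implies SN in all eight calculi, and SN implies typeability in the six listed above.

**Theorem B.** Both $\lambda^{\mathsf{Gtz}}_{\mathsf c}$ and $\lambda^{\mathsf{Gtz}}_{\mathsf{cw}}$ contain untypeable $\to$-normal terms. They still contain untypeable normal terms if only one of $\beta^{\mathsf c}$, $\pi^{\mathsf c}$ is added.

Thus, of the sixteen implications asserted in [1], we prove fourteen as stated. The other two are false, and we prove their corrected form with the type systems unchanged.

### Previous proofs

The characterisation is classical for the $\lambda$-calculus [4, 5]. For $\lambda^{\mathsf{Gtz}}_\emptyset$ it is due to Espírito Santo, Ghilezan, Ivetić and Likavec [6, 7].

The only treatment of the whole cube that I know is [1]. It uses reducibility for $\lambda_{\mathcal R}$. For the sequent calculi it adds a typed translation, a simulation theorem and a lexicographic product of three orders. For the converse it uses a grammar of normal forms and subject expansion for every rule. The accounts [2, 3] of fully explicit calculi use the same methods.

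The simulation in [1, §4.2] also uses permutations of redexes that are not rules of $\lambda_{\mathcal R}$. That route therefore needs a further theorem, that these permutations preserve SN. For the pure $\lambda$-calculus, the shortest proof of this that I know is David's [8], by induction on a five-component measure.

Numerical measures are known in related settings. Bernadet and Lengrand [9] use non-idempotent types, whereas the types of the cube are idempotent. Barenbaum, Ronchi Della Rocca and Sottile [10] treat idempotent types for pure $\beta$-reduction, using two auxiliary calculi. Neither work covers the sequent rules.

### What is new

Apart from Theorem B and the correction, the contribution is the proof.

- One untyped interpretation makes every logical rule, including $\pi$, strictly decreasing. Each rule needs a calculation of one or two lines.
- One count of inversions handles all the structural rules.
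- Types are never transported along a reduction. Expansion of typings is needed only for four rules without resource operators.

We need no saturated sets of terms, no translation between the two styles, no permutation theorem and no grammar of normal forms. No normalisation theorem is assumed, even for the $\lambda$-calculus.

Several ingredients are borrowed. Bounding reductions by monotone functionals is due to Gandy [11], and pairing a functional with a number to de Vrijer [12]; see [13] for a weakly monotone variant. We place such pairs in the Plotkin–Scott graph model [14]. Domain models were used for SN, in a different way, by Berger and by Coquand and Spiwack [15]. Erasing resource operators is standard [16], as are rules acting at a distance [17]. Lemma 6 is the classical expansion argument, as in [6, 8].

## 2. The calculi

### Syntax

The natural deduction terms are

$$t,u::=x\mid\lambda x.t\mid tu\mid x\odot t\mid x<^y_z t.$$

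The sequent terms and contexts are

$$
t,u::=x\mid\lambda x.t\mid tk\mid x\odot t\mid x<^y_z t,
\qquad
k::=\hat x.t\mid t::k\mid x\odot k\mid x<^y_z k.
$$

An *expression* $e$ is a term or a context. We call $tk$ a *cut*, $t::k$ a *cons*, and $\hat x.t$ a *selection*; a selection binds $x$. A *weakening* $x\odot e$ is allowed only if $\mathsf w\in\mathcal R$. A *contraction* $x<^y_z e$ is allowed only if $\mathsf c\in\mathcal R$; it has *head* $x$ and binds the distinct variables $y,z$.

Nodes other than weakenings and contractions, including variables, are *logical*. An expression is *pure* if all its nodes are logical.

We write $Fv(e)$ for the set of free variables. All expressions are subject to these formation conditions:

- In $x\odot e$ and $x<^y_z e$, the variable $x$ is not free in $e$.
- If $\mathsf w\in\mathcal R$, each bound variable is free in the body of its binder.
- If $\mathsf c\in\mathcal R$, the two children of a binary node share no free variable.

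Substitution is defined as usual on logical nodes, and $[u/x]$ passes through contractions whose head is not $x$. The remaining clauses are

$$
\begin{aligned}
(y\odot e)[u/x]&=(\{y\}\setminus Fv(u))\odot e[u/x]\qquad(y\ne x),\\
(x\odot e)[u/x]&=(Fv(u)\setminus Fv(e))\odot e,\\
(x<^y_z e)[u/x]&=Fv(u)<^{Fv(u_1)}_{Fv(u_2)}e[u_1/y,u_2/z].
\end{aligned}
$$

Here sets of variables denote strings of operators, and $u_1,u_2$ are copies of $u$ with fresh free variables.

The append operation is given by $(\hat x.t)@k'=\hat x.tk'$ and $(u::k)@k'=u::(k@k')$. It passes through weakenings and contractions.

### Reduction

All rules apply at any position. The *logical* rule of natural deduction is

$$(\beta_0)\quad(\lambda x.t)u\to t[u/x].$$

The logical rules of the sequent calculi are

$$
\begin{array}{llll}
(\beta)&(\lambda x.t)(u::k)\to u(\hat x.tk),\qquad&(\sigma)&u(\hat x.t)\to t[u/x],\\
(\pi)&(tk)k'\to t(k@k'),&(\mu)&\hat x.xk\to k\quad(x\notin Fv(k)).
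\end{array}
$$

We also count $\beta^{\mathsf c}$ and $\pi^{\mathsf c}$ as logical.

For the *structural* rules, let $F$ be a single logical node with a hole in place of one child.

$$
\begin{array}{lll}
(\gamma)&x<^y_zF[e]\to F[x<^y_ze]&\text{if }y,z\text{ are not free in another child of }F,\\
(\omega)&F[x\odot e]\to x\odot F[e]&\text{if }F\text{ does not bind }x,\\
(\gamma\omega_1)&x<^y_z(v\odot e)\to v\odot(x<^y_ze)&\text{if }v\ne y,z,\\
(\gamma\omega_2)&x<^y_z(y\odot e)\to e[x/z],\\
(\gamma_0)&x<^y_zv\to v\ \ (v\ne y,z),\quad x<^y_zy\to x&\text{only if }\mathcal R=\{\mathsf c\}.
\end{array}
$$

In $(\omega)$ the weakening is dropped if $x$ is free in another child of $F$.

Reduction is taken modulo the congruence $\equiv$ generated by

$$
x\odot y\odot e\equiv y\odot x\odot e,\qquad
x<^y_ze\equiv x<^z_ye,\qquad
x<^y_z(y<^v_{v'}e)\equiv x<^y_v(y<^z_{v'}e),
$$

and by exchanging adjacent contractions when neither binds the head of the other.

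**Conventions.** We fix four points that [1] leaves informal.

- SN means that no sequence of reductions and equivalences contains infinitely many reductions.
- Rule $\mu$ has the usual side condition, shown above.
- In $(x\odot k)@k'$, the weakening is dropped if $x\in Fv(k')$, as in $(\omega)$. This keeps the result well formed.
- When $y,z\notin Fv(e)$, which requires $\mathcal R=\{\mathsf c\}$, [1] counts the head of $x<^y_ze$ as bound. By the variable convention, such a head is renamed to avoid clashes. The formation conditions then also hold for the ordinary set of free variables $fv(e)\supseteq Fv(e)$, in which every head counts as an occurrence.

### Types

Strict types are $\tau::=p\mid A\to\tau$, where $p$ is an atom. An intersection $A$ or $B$ is a finite **nonempty** set of strict types. Put $A\to B=\{A\to\tau:\tau\in B\}$.

We write $\Gamma\vdash k:A\triangleright\tau$ for the judgement $\Gamma;A\vdash k:\tau$ of [1]. The letter $J$ stands for $\tau$ or $A\triangleright\tau$.

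A basis $\Gamma$ is a finite map from variables to intersections, and $\sqcup$ is pointwise union. The notation $\Gamma\vdash t:\{\tau_1,\dots,\tau_n\}$ abbreviates premises $\Gamma_i\vdash t:\tau_i$, where the $\Gamma_i$ have the same domain and $\Gamma=\bigsqcup_i\Gamma_i$. The rules are

$$
\frac{\tau\in A}{\Gamma,x:A\vdash x:\tau}\qquad
\frac{\Gamma,x:A\vdash t:\tau}{\Gamma\vdash\lambda x.t:A\to\tau}\qquad
\frac{\Gamma,x:A\vdash t:\tau}{\Gamma\vdash\hat x.t:A\triangleright\tau}
$$

$$
\frac{\Gamma\vdash t:A\to\tau\quad\Delta\vdash u:A}{\Gamma\sqcup\Delta\vdash tu:\tau}\qquad
\frac{\Gamma\vdash t:A\quad\Delta\vdash k:A\triangleright\tau}{\Gamma\sqcup\Delta\vdash tk:\tau}\qquad
\frac{\Gamma\vdash u:A\quad\Delta\vdash k:B\triangleright\tau}{\Gamma\sqcup\Delta\vdash u::k:(A\to B)\triangleright\tau}
$$

$$
\frac{\Gamma\vdash e:J}{\Gamma,x:A\vdash x\odot e:J}\qquad
\frac{\Gamma,y:A,z:B\vdash e:J}{\Gamma,x:A\cup B\vdash x<^y_ze:J}.
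$$

If $\mathsf w\in\mathcal R$, then $\Gamma$ is empty in the axiom. If $\mathsf c\in\mathcal R$, then $\Gamma$ and $\Delta$ have disjoint domains in the second row.

## 3. Erasing the resource operators

Erasure commutes with logical nodes and satisfies

$$(x\odot e)^\circ=e^\circ,\qquad(x<^y_ze)^\circ=e^\circ[x/y,x/z].$$

So $e^\circ$ is pure, and $Fv(e^\circ)\subseteq Fv(e)$.

**Lemma 1.**

(a) Structural steps and $\equiv$ preserve the erasure. A logical step erases to one logical step at the corresponding node.

(b) Structural reduction terminates modulo $\equiv$.

*Proof.* (a) We have

$$(e[u/x])^\circ=e^\circ[u^\circ/x],\qquad(k@k')^\circ=k^\circ@k'^\circ.$$

The first identity follows by induction on $e$, stated for simultaneous substitutions. For $x\odot e$, both sides are $e^\circ$, because $x$ is not free in $e$. For $x<^y_ze$, erasing the new contractions renames $u_1^\circ,u_2^\circ$ back to $u^\circ$, so both sides are $e^\circ[u^\circ/y,u^\circ/z]$. The other cases are immediate. The second identity follows by induction on $k$.

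With these identities, the two sides of each structural rule or equivalence have the same erasure. Each logical rule erases to its pure version, with $\beta^{\mathsf c},\pi^{\mathsf c}$ erasing to $\beta,\pi$. Contractions above a redex only rename its free variables, and pure steps are stable under such renamings.

(b) Give weakenings rank 0, logical nodes rank 1 and contractions rank 2. An *inversion* is a pair consisting of a node and a descendant of smaller rank.

Equivalences leave the ranked tree unchanged. A structural step moves a contraction down past a node of smaller rank, or moves a weakening up past a node of larger rank, or deletes nodes that take part in an inversion. Apart from this it only renames variables. In each case an inversion disappears and none is created. ∎

**Lemma 2.** If $e$ is SN for $\rightsquigarrow$, then $e^\circ$ is SN for the rules $\beta_0,\beta,\sigma,\pi$.

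*Proof.* It suffices to lift each such step $e^\circ\to e'$ to a nonempty $\rightsquigarrow$-reduction from $e$ to an expression with erasure $e'$. By Lemma 1 we may first reduce $e$ until no structural rule applies modulo $\equiv$.

Now no weakening is a child of an application, a cut or a contraction, by $(\omega)$, $(\gamma\omega_1)$ and $(\gamma\omega_2)$. Hence only contractions can separate an application or cut from the next logical node below it. By $(\gamma)$, there are none if that node is an abstraction or a selection.

The redex of $e^\circ$ therefore comes from a subexpression of one of the forms

$$(\lambda x.t)u,\qquad(\lambda x.t)\,C[u::k],\qquad u(\hat x.t),\qquad C[tk]\,k'.$$

Each is a $\rightsquigarrow$-redex. Contract it and apply Lemma 1(a). ∎

For pure expressions it is convenient to use total maps $G$ from variables to intersections. Define $G\Vdash e:J$ by the first six typing rules, read as follows. The axiom gives $x:\tau$ whenever $\tau\in G(x)$. Binders update $G$ to $G[x:=A]$. The other rules use the same $G$ in all premises and in the conclusion.

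Two properties are immediate by induction on $e$.

- **(P1)** A judgement depends only on the values of $G$ on $Fv(e)$, and remains true when these sets are enlarged.
- **(P2)** $G\Vdash e[x/y,x/z]:J$ if and only if $G[y,z:=G(x)]\Vdash e:J$.

**Lemma 3.** $e$ is typeable if and only if $e^\circ$ is $\Vdash$-typeable.

*Proof.* If $\Gamma\vdash e:J$, then $G\Vdash e^\circ:J$ for every $G$ that contains $\Gamma$ pointwise. This follows by induction on the derivation. For a contraction, apply the induction hypothesis to $G[y,z:=G(x)]$ and use (P2).

Conversely, let $G\Vdash e^\circ:J$. We show by induction on $e$ that $G|_X\vdash e:J$ for every finite $X\supseteq fv(e)$, where we require $X=fv(e)$ if $\mathsf w\in\mathcal R$. For a variable this is the axiom. In the other cases, use the induction hypothesis as follows and then apply the matching typing rule.

- For an abstraction or selection binding $x\notin X$, use $X\cup\{x\}$ and the updated $G$.
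- For a binary node with children $e_1,e_2$, use $X_1=fv(e_1)$ and $X_2=fv(e_2)\cup(X\setminus X_1)$. Their union is $X$, and they are disjoint if $\mathsf c\in\mathcal R$.
- For $x\odot e_1$, use $X\setminus\{x\}$.
- For $x<^y_ze_1$, use $(X\setminus\{x\})\cup\{y,z\}$ and $G[y,z:=G(x)]$, by (P2). The rule gives $x$ the type $G(x)\cup G(x)=G(x)$. ∎

## 4. The cost of a pure expression

### A graph model with a counter

Let $D=(\mathbb N\cup\{\infty\})\times\mathcal P(\mathbb N)$, ordered by

$$(m,X)\ge(n,Y)\iff m\ge n\text{ and }X\subseteq Y.$$

This is a complete lattice with least element $\mathbf 0=(0,\mathbb N)$. An infimum is computed by taking the minimum of the numbers and the union of the sets. Put

$$\|(n,X)\|=n,\qquad(n,X)+m=(n+m,X)\quad(m\in\mathbb N\cup\{\infty\}).$$

"Directed" means nonempty and downward directed. A map is *continuous* if it preserves directed infima; it is then monotone. Call $(n,X)$ *basic* if $X$ is finite. The description of infima gives two facts.

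- **(D1)** Every element is the directed infimum of the basic elements above it.
- **(D2)** If $q$ is basic, $S$ is directed and $q\ge\inf S$, then $q\ge s$ for some $s\in S$.

Enumerate all pairs of basic elements as $(p_i,q_i)_{i\in\mathbb N}$. The index $i$ encodes the promise "on an argument at most $p_i$, the result is at most $q_i$". For $f:D\to D$, define

$$
\operatorname{ap}((n,X),b)=\inf\{q_i:i\in X,\ p_i\ge b\},
\qquad
\Lambda f=\bigl(\|f(\mathbf 0)\|,\ \{i:q_i\ge f(p_i)\}\bigr).
$$

The map $\operatorname{ap}$ is continuous in its first argument because it turns unions into infima, and in its second by (D2). Also by (D2), $\Lambda$ preserves pointwise directed infima. The norm and addition are continuous because infima in $\mathbb N\cup\{\infty\}$ are attained.

If $f$ is continuous, then (D1), used twice, gives

$$\operatorname{ap}(\Lambda f,b)=\inf\{f(p):p\text{ basic},\ p\ge b\}=f(b).$$

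Define application by

$$a\cdot b=\operatorname{ap}(a,b)+(\|a\|+\|b\|+1).$$

Then, for continuous $f$,

$$\Lambda f\cdot b=f(b)+(\|f(\mathbf 0)\|+\|b\|+1).\tag{1}$$

The map $\operatorname{ap}$ ignores the counter of its first argument, is monotone, and satisfies $\operatorname{ap}(\mathbf 0,b)=\mathbf 0$. Hence

$$(a+n)\cdot b=a\cdot b+n,\qquad a\cdot(b+n)\ge a\cdot b+n,\qquad\mathbf 0\cdot b=\mathbf 0+(\|b\|+1).\tag{2}$$

### The interpretation

Let $\rho$ map variables to $D$. A pure term denotes an element of $D$, and a pure context denotes a map $D\to D$. Writing $f(a)=[\![t]\!]_{\rho[x:=a]}$, set

$$
\begin{aligned}
[\![x]\!]_\rho&=\rho(x),&
[\![tk]\!]_\rho&=[\![k]\!]_\rho([\![t]\!]_\rho),\\
[\![\lambda x.t]\!]_\rho&=\Lambda f,&
[\![\hat x.t]\!]_\rho(a)&=f(a)+(2\|a\|+1),\\
[\![tu]\!]_\rho&=[\![t]\!]_\rho\cdot[\![u]\!]_\rho,\qquad&
[\![u::k]\!]_\rho(a)&=[\![k]\!]_\rho(a\cdot[\![u]\!]_\rho).
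\end{aligned}
$$

All the operations used are continuous. By induction, denotations are continuous in $\rho$ and $a$, so (1) applies to every $f$ that arises. As usual, induction also shows that $[\![e]\!]_\rho$ depends only on the values of $\rho$ on $Fv(e)$, and that

$$[\![e[u/x]]\!]_\rho=[\![e]\!]_{\rho[x:=[\![u]\!]_\rho]}.$$

Let $\rho_0$ be constantly $\mathbf 0$, and define

$$\operatorname{cost}(t)=\|[\![t]\!]_{\rho_0}\|,\qquad\operatorname{cost}(k)=\|[\![k]\!]_{\rho_0}(\mathbf 0)\|.$$

The factor 2 in the clause for selection ensures that every context at least doubles an extra charge on its input. That is, for $K=[\![k]\!]_\rho$,

$$K(a+n)\ge K(a)+2n.\tag{3}$$

For a selection this follows from the monotonicity of $f$. For a cons it follows by induction from $(a+n)\cdot b=a\cdot b+n$. Rules $\beta$ and $\pi$ both move a charge from inside a context to outside it, and so they lower the cost.

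**Lemma 4.** If $e$ is pure and $e\to e'$, then $[\![e]\!]_\rho\ge[\![e']\!]_\rho+1$ for all $\rho$, pointwise in the case of contexts. Hence $\operatorname{cost}(e)\ge\operatorname{cost}(e')+1$.

*Proof.* First consider a step at the root, in the notation of §2. Let $f$ be as above, and put $b=[\![u]\!]_\rho$, $K=[\![k]\!]_\rho$ and $K'=[\![k']\!]_\rho$.

$(\beta_0)$ By (1), $\Lambda f\cdot b\ge f(b)+1$.

$(\sigma)$ We have $f(b)+(2\|b\|+1)\ge f(b)+1$.

$(\mu)$ We have $K(a)+(2\|a\|+1)\ge K(a)+1$.

$(\beta)$ By (1) and (3),

$$
K(\Lambda f\cdot b)\ge K\bigl(f(b)+(\|b\|+1)\bigr)\ge K(f(b))+(2\|b\|+2)=[\![u(\hat x.tk)]\!]_\rho+1.
$$

$(\pi)$ We show that $K'(K(a))\ge[\![k@k']\!]_\rho(a)+1$ for all $a$, by induction on $k$. For $k=u::k_0$, this is the induction hypothesis at $a\cdot b$. For $k=\hat x.t$, put $n=2\|a\|+1\ge1$. By (3),

$$
K'(f(a)+n)\ge K'(f(a))+2n\ge K'(f(a))+(n+1)=[\![\hat x.tk']\!]_\rho(a)+1.
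$$

It remains to check that each constructor preserves the inequality in each argument. For abstraction, suppose $f\ge g+1$ pointwise. Then $\|f(\mathbf 0)\|\ge\|g(\mathbf 0)\|+1$, and $q_i\ge f(p_i)$ implies $q_i\ge g(p_i)$. So $\Lambda f\ge\Lambda g+1$. For selection the claim is immediate. For application, cut and cons it follows from monotonicity, (2) and (3). ∎

**Lemma 5.** A $\Vdash$-typeable pure expression has finite cost.

*Proof.* Define subsets of $D$ by

$$
D_p=\{a:\|a\|<\infty\},\qquad D_A=\bigcap_{\tau\in A}D_\tau,
$$

$$
D_{A\to\tau}=\{a:\|a\|<\infty\text{ and }a\cdot b\in D_\tau\text{ for all }b\in D_A\}.
$$

All their elements have finite norm, since intersections are nonempty. By (2) and induction on types, each of these sets is closed under adding a finite number and contains $\mathbf 0$.

Suppose $\rho(x)\in D_{G(x)}$ for all $x$. We show by induction on derivations that

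- $G\Vdash t:\tau$ implies $[\![t]\!]_\rho\in D_\tau$;
- $G\Vdash k:A\triangleright\tau$ implies that $[\![k]\!]_\rho$ maps $D_A$ into $D_\tau$.

Variables, applications and cuts are immediate. For a cons, $a\in D_{A\to B}$ and $b\in D_A$ give $a\cdot b\in D_B$.

For an abstraction or a selection, the induction hypothesis says that $f$ maps $D_A$ into $D_\tau$. In particular $\|\Lambda f\|=\|f(\mathbf 0)\|<\infty$. For $a\in D_A$, both $\Lambda f\cdot a$, by (1), and $[\![\hat x.t]\!]_\rho(a)$ equal $f(a)$ plus a finite number. So both lie in $D_\tau$.

Finally take $\rho=\rho_0$, and apply a context to $\mathbf 0$. ∎

## 5. From termination to types

**Lemma 6.** A pure expression that is SN for $\beta_0,\beta,\sigma,\pi$ is $\Vdash$-typeable.

*Proof.* We use two observations.

**(S)** *If $G\Vdash t[u/x]:\tau$ and $u$ is typeable under $G$, then $G\Vdash u:A$ and $G[x:=A]\Vdash t:\tau$ for some $A$.*

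Let $A$ consist of one type of $u$ under $G$, together with all types that the derivation gives to the substituted copies of $u$. No variable of $u$ is captured, so $G\Vdash u:A$ by (P1). Replace the subderivations for those copies by axioms for $x$.

**(@)** *If $G\Vdash k@k':A\triangleright\tau$, then there is $B$ such that $G\Vdash k':B\triangleright\tau$ and $G\Vdash k:A\triangleright\tau'$ for all $\tau'\in B$.*

Use induction on $k$. If $k=\hat x.t$, the typing of $\hat x.tk'$ provides $t:B$ and $k':B\triangleright\tau$ under $G[x:=A]$. This suffices, since $x$ is not free in $k'$. If $k=u::k_0$, then $A=A_1\to A_2$ with $u:A_1$ and $k_0@k':A_2\triangleright\tau$. Apply the induction hypothesis and then the cons rule.

Pure reduction is finitely branching, so an SN expression has a longest reduction. We argue by induction on its length, and then on the size of the expression. Thus all reducts by the four rules, and all proper subexpressions, are typeable. By (P1) we may type any finitely many of them under one $G$, and enlarge $G$ afterwards. The following cases are exhaustive.

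- **$x$, $\lambda x.t$, $\hat x.t$ or $u::k$.** Apply the matching rule to the typings of the children.
- **$xu_1\cdots u_n$.** With $u_i:\tau_i$, add $\{\tau_1\}\to\cdots\to\{\tau_n\}\to p$ to $G(x)$.
- **$(\lambda x.t)uu_1\cdots u_n$.** The typing of $t[u/x]u_1\cdots u_n$ gives its head $t[u/x]$ some type. By (S), $(\lambda x.t)u$ has that type too.
- **$xk$.** With $k:A\triangleright\tau$, add the elements of $A$ to $G(x)$.
- **$u(\hat x.t)$.** Apply (S) to the reduct $t[u/x]$, then the selection and cut rules.
- **$(\lambda x.t)(u::k)$.** The typing of the reduct $u(\hat x.tk)$ gives $G\Vdash u:A$ and $G[x:=A]\Vdash t:B$. Since $x$ is not free in $k$, it also gives $G\Vdash k:B\triangleright\tau$. Hence $\lambda x.t:A\to B$ and $u::k:(A\to B)\triangleright\tau$. Apply the cut rule.
- **$(tk)k'$.** The typing of the reduct gives $t:A$ and $k@k':A\triangleright\tau$. By (@), $tk:B$ and $k':B\triangleright\tau$ for some $B$. Apply the cut rule. ∎

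**Proof of Theorem A.**

$1\Rightarrow2$ follows from Lemmas 3 and 5.

$2\Rightarrow3$ follows from Lemma 4.

$3\Rightarrow4$: by Lemma 1(b), an infinite $\rightsquigarrow$-reduction contains infinitely many logical steps. By Lemma 1(a), it erases to an infinite reduction of $e^\circ$.

$4\Rightarrow1$ follows from Lemmas 2, 6 and 3. ∎

The proof also shows that every reduction from $e$ has at most $\operatorname{cost}(e^\circ)$ logical steps.

## 6. Why two calculi need the correction

**Proof of Theorem B.** Put

$$
\iota=\hat v.v,\qquad
\delta=\lambda x.\,x<^{x_1}_{x_2}\bigl(x_1(x_2::\iota)\bigr),\qquad
Q_y=\lambda g.\,g(\delta::y::\iota),
$$

and consider

$$
\begin{aligned}
M_\beta&=(\lambda y.Q_y)\,\bigl(z<^{z_1}_{z_2}(z_1::\delta::z_2::\iota)\bigr),\\
M_\pi&=\bigl(z<^{z_1}_{z_2}(z_1(z_2::\hat y.Q_y))\bigr)\,(\delta::\iota).
\end{aligned}
$$

Every variable is used exactly once and there is no weakening. So both terms are well formed for $\mathcal R=\{\mathsf c\}$ and for $\mathcal R=\{\mathsf c,\mathsf w\}$.

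*Both terms are $\to$-normal.* Each contraction sits on a binary node with one of its bound variables on each side, so no structural rule applies. No selection has a cut as its body, so $\mu$ does not apply. Every cut other than the root has the form $x(u::k)$, which is not a redex. At the root, a contraction blocks $\beta$ in $M_\beta$ and blocks $\pi$ in $M_\pi$, and no other rule matches. The only applicable equivalence swaps the two bound variables of a contraction, which affects none of these observations.

The same inspection shows that $M_\beta$ stays normal if only $\pi^{\mathsf c}$ is added, and that $M_\pi$ stays normal if only $\beta^{\mathsf c}$ is added.

*Neither term is typeable.* Let $d=\delta^\circ=\lambda x.x(x::\iota)$. For every pure $k$, a $\beta$-step followed by a $\sigma$-step gives

$$
d(d::k)\to^2\bigl(d(d::\iota)\bigr)k,
\qquad
Q_y^\circ(d::k)\to^2\bigl(d(d::y::\iota)\bigr)k.
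$$

The first reduction can be repeated inside its result forever. So no term $d(d::k)$ is SN, and hence no term $Q_y^\circ(d::k)$ is SN. Now

$$
M_\beta^\circ\to^2Q_z^\circ(d::z::\iota),
\qquad
M_\pi^\circ\to z\bigl(z::\hat y.\,Q_y^\circ(d::\iota)\bigr).
$$

Neither erasure is SN. By Theorem A, neither term is typeable. ∎

The error in [1] lies in the grammar of sequent normal forms in its §5.2. That grammar omits cuts blocked by a contraction, such as $M_\beta$ and $M_\pi$.
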